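\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\LSP}[2]{{}_{#1}\langle #2\rangle}
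\newcommand{\StrPic}{\mathsf{Pic}^{\mathrm{str}}}
\newcommand{\StrPicH}{\mathsf{Pic}^{\mathrm{str}}_H}
\newcommand{\starPic}{\mathsf{Pic}^{*}}
\newcommand{\starPicH}{\mathsf{Pic}^{*}_H}
\newcommand{\StrDual}{\widehat{\mathsf{Pic}}{}^{\mathrm{str}}_H}
\newcommand{\starDual}{\widehat{\mathsf{Pic}}{}^{*}_H}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Duality for the $H$-Covariant Strong Picard Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hopf $^*$-algebra over $\C=\R(\I)$, where $\R$ is an ordered
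field or a ring of formal power series over one. We show that crossed
products identify the $H$-covariant strong Picard groupoid with the groupoid
of strong equivalence bimodules compatible with the dual coactions if and only
if $H$ has a positive Haar functional. Over $\mathbb{C}$, the converse of the
crossed product theorem of Jansen and Waldmann therefore holds precisely for
compact quantum groups. For every other $H$ it fails already for unital
$^*$-algebras with faithful $^*$-representations. We also compute the kernel
of the crossed product morphism, and we determine the kernel of the forgetful
morphism without assuming units.
\end{abstract}

\tableofcontents

\section{Introduction}

Symmetries enter Morita theory in two ways. One can require that they act on
the equivalence bimodules, or one can absorb them into the algebras by passing
to crossed products. For locally compact groups acting on $C^*$-algebras, an
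equivalence of the first kind gives one of the second kind, as shown by Combes
\cite{Co} and by Curto, Muhly and Williams \cite{CMW}. To go back, one has to
remember the dual coaction on the crossed product.

An algebraic framework for such questions is provided by the $^*$-Morita
equivalence of Ara \cite{Ara} and the strong Morita equivalence of Bursztyn
and Waldmann \cite{BW}. The latter applies to $^*$-algebras over $\C=\R(\I)$
with an ordered ring $\R$, and thus also to formal star products. Jansen and
Waldmann \cite{JW} added the action of a Hopf $^*$-algebra $H$ and obtained
the $H$-covariant strong Picard groupoid $\StrPicH$. Their main theorems
concern two groupoid morphisms $\StrPicH\longrightarrow\StrPic$. The first
forgets the action, and its kernel is computed for unital algebras
\cite[Thm.~4.14]{JW}. It was later shown to be surjective in the presence of
momentum maps \cite{JNSW}. The second is the crossed product
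\cite[Thm.~6.17]{JW}. Its kernel and image are discussed there only for the
algebra $\C$.

Converses to the crossed product theorem are known in two neighbouring
settings. For unital algebras without involution, Caenepeel, Crivei, Marcus
and Takeuchi \cite[Thm.~5.7]{CCMT} describe colinear Morita contexts between
faithfully flat Hopf-Galois extensions by their coinvariants, see also
\cite{CM}. For $C^*$-algebras one has the duality of Baaj and Skandalis
\cite{BS}, and Kodaka \cite{Ko} proved that the equivariant Picard groups of
an algebra and of its crossed product are isomorphic when $H$ is a
finite-dimensional $C^*$-Hopf algebra. In the first setting there is no
positivity to be checked. In the second, positivity descends automatically
from the crossed product. For general $^*$-algebras it need not descend.

The aim of this work is to determine exactly when the converse holds for
strong Morita equivalence. Let $\R$ be an ordered field $\kk$ or the ring
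$\kk[[\lambda]]$. Our main result, Theorem~\ref{thm:main}, states that
\emph{the crossed product is an isomorphism from $\StrPicH$ onto the groupoid
of strong equivalence bimodules with dual coaction if and only if $H$ has a
positive Haar functional}. Neither units nor finite dimension are assumed.
Over $\mathbb{C}$ this characterizes the Hopf $^*$-algebras of compact quantum
groups \cite{DK,Wo}. For any other complex $H$,
Theorem~\ref{thm:counter} gives unital algebras with faithful
$^*$-representations which are not even strongly Morita equivalent, although
their crossed products are strongly Morita equivalent compatibly with the dual
coactions. The sufficiency of a Haar functional follows by adapting the Hopf
module arguments known from ring theory. Most of the work goes into its
necessity.

Section~\ref{sec:prelim} fixes the notation and collects some facts on
multipliers. In Section~\ref{sec:forget} we use them to remove the unitality
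assumption from \cite[Thm.~4.14]{JW}. Section~\ref{sec:dual} establishes the
duality for $^*$-Morita equivalence, where no Haar functional is needed, and
Section~\ref{sec:pos} contains the main results on positivity. The kernel of
the crossed product morphism is computed in Section~\ref{sec:kernel}. It is
trivial for actions of Lie algebras on Hermitian star products. For a discrete
group it is trivial on all unital algebras precisely when all non-trivial
conjugacy classes are infinite. Appendix~\ref{sec:free} provides the free
algebras needed for the counterexamples.

\section{Preliminary results}
\label{sec:prelim}

We follow the conventions of \cite{JW}, whose numbering we quote from the
arXiv version. For coalgebras and Hopf modules see \cite{Sw}. Tensor products
are taken over $\C$, and products of subsets denote linear spans.

\subsection{Covariant equivalence bimodules}

All $^*$-algebras $\A$ are \textbf{idempotent} and \textbf{non-degenerate},
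i.e.\ $\A\A=\A$, and $a\A=0$ implies $a=0$. A linear functional
$\omega:\A\to\C$ is \textbf{positive} if $\omega(a^*a)\ge0$ for all $a$. It is
a \textbf{state} if moreover $\A$ is unital and $\omega(1)=1$. An element is
positive if all positive functionals are non-negative on it. By the
Cauchy-Schwarz inequality and idempotency, a non-zero positive functional has
a non-zero GNS representation.

For the Hopf $^*$-algebra $H$ we write $\Delta(g)=g\sw1\otimes g\sw2$ and
$\tau(g)=S(g)^*$. The map $\tau$ is antilinear and multiplicative, and
\[
 \tau^2=\id,\qquad
 \Delta(\tau g)=\tau g\sw2\otimes\tau g\sw1,\qquad S(\tau g)=g^*.
\]
A \textbf{$^*$-action} on $\A$ is a module algebra structure with
$(g\acts a)^*=\tau g\acts a^*$.

A \textbf{$^*$-equivalence bimodule} is a $(\B,\A)$-bimodule $\E=\B\E=\E\A$
with a right $\A$-linear $\A$-valued inner product $\SP{\cdot,\cdot}$ and a
left $\B$-linear $\B$-valued inner product $\LSP{\B}{\cdot,\cdot}$, both full
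and non-degenerate, such that
\[
 \SP{bx,y}=\SP{x,b^*y},\qquad
 \LSP{\B}{xa,y}=\LSP{\B}{x,ya^*},\qquad
 \LSP{\B}{x,y}z=x\SP{y,z}.
\]
The left action identifies $\B$ with the span of the operators
$\Theta_{x,y}=x\SP{y,\cdot}$, a $^*$-ideal in the algebra $\mathfrak{B}(\E)$
of operators adjointable for $\SP{\cdot,\cdot}$ \cite[Prop.~3.6]{JW}. The
bimodule is \textbf{strong} if both inner products are completely positive,
i.e.\ if their Gram matrices are positive in $M_n(\A)$ and $M_n(\B)$. It is
\textbf{$H$-covariant} if it is an $H$-module with
\begin{equation}\label{eq:cov}
 g\acts\SP{x,y}=\SP{\tau g\sw1\acts x,\,g\sw2\acts y},\qquad
 g\acts\LSP{\B}{x,y}=\LSP{\B}{g\sw1\acts x,\,\tau g\sw2\acts y}.
\end{equation}
The action is then compatible with both module structures. Isomorphisms are
required to preserve all the given structure. The isomorphism classes form the
groupoids $\starPic$, $\StrPic$, $\starPicH$ and $\StrPicH$.

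For a unital $^*$-algebra $\D$, the \textbf{convolution algebra} $\Hom(H,\D)$
is a unital $^*$-algebra with $^*$-action, where
\begin{equation}\label{eq:conv}
 (F*G)(g)=F(g\sw1)G(g\sw2),\qquad F^*(g)=F(\tau g)^*,\qquad
 (k\acts F)(g)=F(gk).
\end{equation}
Evaluation at $1\in H$ is a $^*$-homomorphism onto $\D$.

\subsection{Multipliers}

Let $\M(\B)=\mathfrak{B}(\B)$, for the inner product $\SP{a,b}=a^*b$. This
unital $^*$-algebra contains $\B$ as a $^*$-ideal. A $^*$-action on $\B$
extends to $\M(\B)$ by \cite[Prop.~2.8]{JW}. The next lemma is standard,
compare \cite{Ara}.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item A $^*$-representation of $\B$ on a module $\F=\B\F$ with non-degenerate
inner product extends uniquely to $\M(\B)$.
\item For a $^*$-equivalence bimodule $\E$ this gives
$\M(\B)\cong\mathfrak{B}(\E)$. The isometric bimodule automorphisms of $\E$
are the unitary central elements of $\M(\B)$.
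\end{enumerate}
\end{lemma}
\begin{proof}
We have to put $m\sum b_jx_j=\sum(mb_j)x_j$. The identity
$\SP{by,\sum(mb_j)x_j}=\SP{(m^*b)y,\sum b_jx_j}$ shows that this is
well-defined and has the adjoint $m^*$. In \textit{ii.)} the extension is
injective since $\B$ acts faithfully, and surjective since $\B$ is a
$^*$-ideal of $\mathfrak{B}(\E)$. Finally, an isometric bijection is
adjointable, and a multiplier commuting with $\B$ is central.
\end{proof}

Similarly, $\M(\A)$ acts on $\E$ from the right. As $\E=\B\E=\E\A$, the
identities involving module structures, inner products and actions remain
valid for multipliers.

\subsection{Crossed products}

Except in Section~\ref{sec:forget}, we assume that $H$ is \emph{projective as
a $\C$-module}. Over a field this is no restriction. The crossed products
$\PP=\A\rtimes H$ and $\Q=\B\rtimes H$ have underlying modules $\A\otimes H$
and $\B\otimes H$. They contain $\A$ and $\B$, respectively, and $H$ acts on
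them by multipliers. With $ag=a\otimes g$, the structure of $\PP$ is
determined by
\[
 ga=(g\sw1\acts a)g\sw2,\qquad (ag)^*=g^*a^*.
\]
Since $ag=g\sw2(S^{-1}(g\sw1)\acts a)$, we have $\PP=\A H=H\A$.

For an $H$-covariant $^*$-equivalence bimodule $\E$, the $(\Q,\PP)$-bimodule
$\E\rtimes H=\E\otimes H$ is determined in the same way. Its module structures
and inner products extend those of $\E$, and
\begin{equation}\label{eq:EH}
 xg=x\otimes g,\qquad gx=(g\sw1\acts x)g\sw2.
\end{equation}
By projectivity, the maps $\id\otimes f$ with $f\in\Hom(H,\C)$ separate the
points of any tensor product with $H$. Hence $\PP$, $\Q$ and the inner
products on $\E\otimes H$ are non-degenerate, so the quotient used in
\cite{JW} is not needed. According to \cite[Thm.~6.17]{JW},
$\E\mapsto\E\rtimes H$ defines groupoid morphisms
\begin{equation}\label{eq:cross}
 \starPicH(\B,\A)\longrightarrow\starPic(\Q,\PP),\qquad
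 \StrPicH(\B,\A)\longrightarrow\StrPic(\Q,\PP).
\end{equation}

\section{The forgetful morphism without units}
\label{sec:forget}

For a unital $^*$-algebra $\D$ with $^*$-action, let $\U(H,\D)$ consist of
those $\mathsf{b}\in\Hom(H,\D)$ which satisfy $\mathsf{b}(1)=1$,
$\mathsf{b}*\mathsf{b}^*=1$ and
\begin{equation}\label{eq:U}
 (g\sw1\acts d)\,\mathsf{b}(g\sw2)=\mathsf{b}(g\sw1)(g\sw2\acts d),\qquad
 \mathsf{b}(gk)=\mathsf{b}(g\sw1)(g\sw2\acts\mathsf{b}(k))
\end{equation}
for $g,k\in H$ and $d\in\D$. This is a group under convolution. The maps
$\hat c(g)=c(g\acts c^{-1})$, with $c$ unitary and central, form a central
subgroup, and the quotient is denoted by $\U_0(H,\D)$
\cite[Props.~A.2, A.3]{JW}. The argument of \cite[Sect.~4.2]{JW} uses units to
recognize the difference of two actions as a function with values in $\B$. We
replace this step by showing that its values are adjointable.

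\begin{theorem}\label{thm:forget}
For arbitrary idempotent and non-degenerate $\A$ and $\B$, the group
$\U_0(H,\M(\B))$ acts freely and transitively on every non-empty fiber of
$\StrPicH(\B,\A)\longrightarrow\StrPic(\B,\A)$. The same holds for the
$^*$-Picard groupoids.
\end{theorem}
\begin{proof}
View two actions $\alpha,\alpha'$ on $\E$ satisfying \eqref{eq:cov} as maps
from $H$ to the linear endomorphisms of $\E$. Then
$\mathsf{b}=\alpha'*(\alpha\circ S)$ is convolution invertible and
$\alpha'=\mathsf{b}*\alpha$. By \eqref{eq:cov} for $\alpha'$,
\[
 \SP{\mathsf{b}(\tau g\sw1)x,\mathsf{b}(g\sw2)y}
 =g\sw2\acts\SP{\alpha(g\sw1^*)x,\alpha(Sg\sw3)y}.
\]
The right hand side does not depend on $\alpha'$. Taking $\alpha'=\alpha$
shows that it equals $\epsilon(g)\SP{x,y}$. It follows that
$\SP{\mathsf{b}(\tau g)x,y}=\SP{x,\mathsf{b}^{-1}(g)y}$. By
Lemma~\ref{lem:mult}, $\mathsf{b}$ is a unitary element of $\Hom(H,\M(\B))$.

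Now let $\mathsf{b}$ be any unitary element of this algebra with
$\mathsf{b}(1)=1$, and put $\alpha'=\mathsf{b}*\alpha$. Unitarity gives the
first identity in \eqref{eq:cov} for $\alpha'$. For $m\in\M(\B)$ we have
\begin{align*}
 \alpha'(g)m&=\mathsf{b}(g\sw1)(g\sw2\acts m)\alpha(g\sw3),\\
 \alpha'(g)\alpha'(k)&=\mathsf{b}(g\sw1)(g\sw2\acts\mathsf{b}(k\sw1))
   \alpha(g\sw3k\sw2).
\end{align*}
The last factors are convolution invertible and can be cancelled. Thus the two
conditions \eqref{eq:U} are equivalent to
$\alpha'(g)m=(g\sw1\acts m)\alpha'(g\sw2)$ and to the multiplicativity of
$\alpha'$, respectively. If they hold, $\alpha'$ induces the given action on
$\B$. The second identity in \eqref{eq:cov} is then the formula for the
induced action on $\Theta_{x,y}$ in \cite[Prop.~2.8]{JW}.

So $\U(H,\M(\B))$ acts freely and transitively on the covariant actions on
$\E$. By Lemma~\ref{lem:mult}, the actions isomorphic to $\alpha$ are the
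$c\alpha(\cdot)c^{-1}=\hat c*\alpha$ with $c$ unitary and central.
\end{proof}

\section{The dual Picard groupoid}
\label{sec:dual}

The \textbf{dual coaction} on $\PP$ is the $^*$-homomorphism
$\delta:\PP\to\PP\otimes H$ with $\delta(ag)=ag\sw1\otimes g\sw2$. Applying
$\epsilon$ to the middle factor shows that $\delta(p)=p\otimes1$ holds exactly
for $p\in\A$. If $\X$ is a $^*$-equivalence bimodule for $\Q$ and $\PP$, then
$\X\otimes H$ is one for $\Q\otimes H$ and $\PP\otimes H$, with the factorwise
operations.

\begin{definition}
A dual coaction on $\X$ is a right $H$-comodule structure
$\rho:\X\to\X\otimes H$ such that, for $q\in\Q$, $p\in\PP$ and $z,w\in\X$,
\begin{equation}\label{eq:coact}
 \rho(qz)=\delta(q)\rho(z),\qquad \rho(zp)=\rho(z)\delta(p),\qquad
 \SP{\rho(z),\rho(w)}=\delta(\SP{z,w}).
\end{equation}
The isomorphism classes of pairs $(\X,\rho)$ form $\starDual(\B,\A)$. Those
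with $\X$ strong form $\StrDual(\B,\A)$.
\end{definition}

Write $\rho(z)=z\sw0\otimes z\sw1$. The map
\begin{equation}\label{eq:V}
 V_\rho:\X\otimes H\longrightarrow\X\otimes H,\qquad
 z\otimes g\mapsto\rho(z)(1\otimes g)
\end{equation}
has the inverse $z\otimes g\mapsto z\sw0\otimes S(z\sw1)g$. The elements
$\delta(\LSP{\Q}{z,w})$ and $\LSP{\Q\otimes H}{\rho(z),\rho(w)}$ act in the
same way on $\rho(\X)$, hence on $\X\otimes H$, and so they are equal. Thus
$\rho$ is compatible with both inner products.

On $\E\rtimes H$ the map $\id\otimes\Delta$ is a dual coaction, by
\eqref{eq:EH}. The following is a version of \cite[Thm.~5.7]{CCMT} for crossed
products with inner products and without units.

\begin{proposition}\label{prop:dual}
The map $\E\mapsto(\E\rtimes H,\id\otimes\Delta)$ induces a bijection
$\starPicH(\B,\A)\longrightarrow\starDual(\B,\A)$.
\end{proposition}
\begin{proof}
Given $(\X,\rho)$, put $\E=\{x\in\X\mid\rho(x)=x\otimes1\}$. This is a
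$(\B,\A)$-subbimodule. The inner products of its elements are coinvariant, so
they lie in $\A$ and $\B$. By Lemma~\ref{lem:mult}, $H$ acts on $\X$ from both
sides, and \eqref{eq:coact} together with $\X=\Q\X\PP$ gives
$\rho(gzk)=\Delta(g)\rho(z)\Delta(k)$. In particular $\X$ is a right Hopf
module. As in the fundamental theorem \cite[Thm.~4.1.1]{Sw}, the map
$\Pi(z)=z\sw0S(z\sw1)$ takes values in $\E$, satisfies
$\Pi(xg)=\epsilon(g)x$ for $x\in\E$, and $(\Pi\otimes\id)\rho$ is inverse to
\begin{equation}\label{eq:hopfmod}
 \E\otimes H\longrightarrow\X,\qquad x\otimes g\mapsto xg.
\end{equation}

The formula $g\acts x=g\sw1xS(g\sw2)$ defines an action on $\E$ with
$gx=(g\sw1\acts x)g\sw2$. Hence $\X=\E H=H\E$, and both inner products are
non-degenerate on $\E$. From $\tau g\acts x=S(g\sw2)^*xg\sw1^*$ we get
\begin{align*}
 \SP{\tau g\sw1\acts x,g\sw2\acts y}
 &=g\sw1\SP{x,S(g\sw2)g\sw3y}S(g\sw4)=g\acts\SP{x,y},\\
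 \LSP{\Q}{g\sw1\acts x,\tau g\sw2\acts y}
 &=g\sw1\,\LSP{\Q}{xS(g\sw2)g\sw3,y}S(g\sw4)=g\acts\LSP{\Q}{x,y}.
\end{align*}
So \eqref{eq:cov} holds, and $\SP{\E,\E}$ is $H$-invariant. Therefore
$\PP=H\SP{\E,\E}H=\SP{\E,\E}H$, and applying $\id\otimes\epsilon$ yields
$\SP{\E,\E}=\A$. The other inner product is full for the same reason. Applying
$\Pi$ to $\X=\Q\X=\B\E H$ and to $\X=\X\PP=\E\A H$ gives $\E=\B\E=\E\A$.

Thus $\E$ is an $H$-covariant $^*$-equivalence bimodule. The colinear
bijection \eqref{eq:hopfmod} is an isomorphism $\E\rtimes H\cong\X$, since it
respects the relations \eqref{eq:EH}. Isomorphisms of pairs $(\X,\rho)$
restrict to isomorphisms of their coinvariants. Finally, the construction
recovers $\E$ with its action from $\E\rtimes H$.
\end{proof}

The isomorphism comparing crossed products and tensor products in
\cite[Prop.~6.10]{JW} is colinear for the diagonal coaction. So this bijection
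is an isomorphism of groupoids. It restricts to an injective map
\begin{equation}\label{eq:strdual}
 \StrPicH(\B,\A)\longrightarrow\StrDual(\B,\A),
\end{equation}
and it remains to decide when this map is surjective.

\begin{remark}
The coaction cannot be omitted for any $H\ne\C$. Let $H'=\Hom(H,\C)$, and let
$\D$ be the infinite algebraic tensor power of $H$ with the trivial action.
Put $\A=H'\otimes\D$, and give $\B=\A\rtimes H$ the trivial action. Then
$\B\rtimes H=\B\otimes H\cong\A\rtimes H$. On a covariant equivalence
$(\A,\B)$-bimodule, $H$ would act by right $\B$-linear maps, i.e.\ by elements
of $\A$. The action on $\A$ would be inner, and every ideal would be
invariant. For the kernel of the character
$f\otimes d\mapsto f(1)\epsilon(d)$ this means $f(g)=\epsilon(g)f(1)$ for all
$f$ and $g$, that is, $H=\C$.
\end{remark}

\section{Positivity and the Haar functional}
\label{sec:pos}

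By a \textbf{Haar functional} we mean a state $h$ of $H$ with
$g\sw1h(g\sw2)=h(g)1$ for all $g$. Over a field it is \textbf{faithful}, i.e.\
$h(g^*g)=0$ implies $g=0$. Indeed, in this case $h(kg)=0$ for all $k$, so
\[
 g\sw1h(kg\sw2)=S(k\sw1)k\sw2g\sw1h(k\sw3g\sw2)=S(k\sw1)h(k\sw2g)=0
\]
for all $k$, and therefore $g=g\sw1h(S(g\sw2)g\sw3)=0$. Over $\mathbb{C}$, the
Hopf $^*$-algebras with a Haar functional are those of compact quantum groups
\cite[Thm.~3.10]{DK}. They include the group algebras of all discrete groups.

\subsection{Extension of positive functionals}

\begin{lemma}\label{lem:extend}
If $h$ is a Haar functional and $\omega$ is a positive functional on $\A$,
then $\omega\otimes h$ is a positive functional on $\A\rtimes H$ extending
$\omega$.
\end{lemma}
\begin{proof}
We have
$(\omega\otimes h)(agb)=\omega(a(g\sw1\acts b))h(g\sw2)=h(g)\omega(ab)$.
Writing $p=\sum_jg_ja_j$, we obtain
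$(\omega\otimes h)(p^*p)=\sum_{j,l}h(g_j^*g_l)\omega(a_j^*a_l)$. Both matrices
in this sum are positive semi-definite. Diagonalizing one of the two Hermitian
forms over the quotient field of $\C$ shows that the sum is non-negative.
\end{proof}

\begin{example}
Sweedler's Hopf algebra has Hermitian generators $g,x$ with $g^2=1$, $x^2=0$,
$gx=-xg$, $\Delta(g)=g\otimes g$ and $\Delta(x)=x\otimes1+g\otimes x$. Its
well-known action $g\acts t=-t$, $x\acts t=1$ on $\mathbb{C}[t]/(t^2-1)$ is a
$^*$-action for $t^*=t$. In the crossed product $xt+tx=1$, while $x$ vanishes
in every $^*$-representation on a pre-Hilbert space. So this crossed product
of a two-dimensional $C^*$-algebra has no state.
\end{example}

\subsection{Representations of convolution algebras}

To construct a Haar functional we use the algebras \eqref{eq:conv}. The GNS
space of a positive functional on their crossed product carries unital
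$^*$-representations $\sigma$ of $\Hom(H,\D)$ and $\pi$ of $H$ with
\begin{equation}\label{eq:pair}
 \pi(g)\sigma(F)=\sigma(g\sw1\acts F)\pi(g\sw2).
\end{equation}
Recall that over a field the coradical of $H$ is the direct sum of its simple
subcoalgebras. These are finite-dimensional and are permuted by $\tau$.

\begin{lemma}\label{lem:rad}
Let $\R$ be a field, and let $\mathcal{N}\subseteq\Hom(H,\D)$ be the
$^*$-ideal of maps vanishing on the coradical. Then $\sigma(\mathcal{N})=0$
for every unital $^*$-representation $\sigma$ on a pre-Hilbert space.
\end{lemma}
\begin{proof}
The coradical filtration exhausts $H$, and $\mathcal{N}^{n+1}$ vanishes on its
$n$-th term. Hence power series in an element of $\mathcal{N}$ are pointwise
finite. For $F=F^*\in\mathcal{N}$ and $t\in\R$, the binomial series gives a
Hermitian square root of $1+tF$. Thus
$\SP{\xi,\xi}+t\SP{\xi,\sigma(F)\xi}\ge0$ for all $t$, which forces
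$\SP{\xi,\sigma(F)\xi}=0$. Now polarize.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\R=\kk$ or $\R=\kk[[\lambda]]$ with an ordered field $\kk$. There is a
$^*$-algebra $\A$ with $^*$-action and with a non-zero positive functional
such that the following holds: if $\A\rtimes H$ has a non-zero positive
functional, then $H$ has a Haar functional.
\end{proposition}
\begin{proof}
We treat both cases at once by putting $\lambda=0$ in the first. Let
$H^\cl=H/\lambda H$ and $H'=\Hom(H,\C)$. The algebra $H'$ is
$\lambda$-adically complete, and $H'/\lambda H'$ is the convolution algebra of
$H^\cl$ over the field $\kk(\I)$. Its quotient by $\mathcal{N}$ is the product
of the duals of the simple subcoalgebras of $H^\cl$. Take the unit of the
factor belonging to the subcoalgebra spanned by $1$. The iteration
$e\mapsto3e^2-2e^3$ lifts it to an idempotent, first in $H'/\lambda H'$, where
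the iteration converges pointwise, and then in $H'$. We obtain an idempotent
$e\in H'$ with $e(1)=1$ such that, modulo $\lambda$,
\begin{equation}\label{eq:e}
 F*e-F(1)e\in\mathcal{N}\qquad\text{for all }F\in H'.
\end{equation}

Let $\A$ be the smallest $H$-invariant $^*$-ideal of $H'$ containing $e$. It
is idempotent because $\A\A$ is another such ideal. If $F*\A=0$, then
$F(g\sw1)e(g\sw2k)=0$ for all $g,k$. As
$\Delta(H)(1\otimes H)=H\otimes H$, this implies $F=0$. So $\A$ is
non-degenerate. Evaluation at $1$ is a non-zero positive functional on $\A$.

Suppose that $\A\rtimes H$ has a non-zero positive functional. In the power
series case, divide it by the largest possible power of $\lambda$ and reduce
modulo $\lambda$. In both cases we obtain a non-zero positive functional with
values in $\kk(\I)$ which vanishes on multiples of $\lambda$. Since $H'$ and
$H$ act by multipliers, its GNS space carries a pair \eqref{eq:pair}, and this
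pair factors through $H'/\lambda H'$ and $H^\cl$. The kernel of $\sigma$ is an
invariant $^*$-ideal which does not contain $\A$. Thus $\sigma(e)\ne0$.

Choose $\xi\ne0$ in the image of $\sigma(e)$. By \eqref{eq:e} and
Lemma~\ref{lem:rad} we have $\sigma(F)\xi=F(1)\xi$ for
$F\in H'/\lambda H'$. For the state
$h^\cl(g)=\SP{\xi,\pi(g)\xi}/\SP{\xi,\xi}$, relation \eqref{eq:pair} now gives
$F(1)h^\cl(g)=F(g\sw1)h^\cl(g\sw2)$. Hence $h^\cl$ is a Haar functional of
$H^\cl$. This finishes the proof for fields.

For power series, lift the idempotent $h^\cl$ to an idempotent $h\in H'$.
Then $h(1)=1$, and $H'*h\subseteq\C h+\lambda H'*h$. By iteration $H'*h=\C h$,
and evaluating at $1$ gives $F*h=F(1)h$. This is the required invariance.
After averaging $h$ with the invariant functional
$g\mapsto\overline{h(g^*)}$ we may assume that all $h(g^*g)$ are real. Any
$g\ne0$ has the form $\lambda^ng'$ with $g'\notin\lambda H$. The lowest
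coefficient of $h(g^*g)$ is then $h^\cl(g'^*g')$, which is strictly positive
by faithfulness.
\end{proof}

\subsection{The duality theorem}

We need one more construction. Let $s\in\M(\A)$ be invertible, central,
Hermitian and $H$-invariant, and put $d=\operatorname{diag}(1,s)$. Let $\B_s$
be $M_2(\A)$ with the involution $b^\dagger=d^{-1}b^*d$. With the entrywise
actions and the inner products
\begin{equation}\label{eq:Es}
 \SP{x,y}=x^*dy,\qquad \LSP{\B_s}{x,y}=xy^*d,
\end{equation}
the columns $\E_s=\A^2$ form an $H$-covariant $^*$-equivalence bimodule. In
$\M(\B_s)$ we have
\begin{equation}\label{eq:w}
 s=w^\dagger w\qquad\text{for}\qquad
 w=\begin{pmatrix}0&s\\1&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\R=\kk$ or $\R=\kk[[\lambda]]$ with an ordered field $\kk$, and let $H$
be a Hopf $^*$-algebra which is projective over $\C$. The following are
equivalent, where $\A$ and $\B$ range over all idempotent and non-degenerate
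$^*$-algebras with $^*$-action of $H$.
\begin{enumerate}
\item $H$ has a Haar functional.
\item The crossed product $\StrPicH(\B,\A)\longrightarrow\StrDual(\B,\A)$ is
bijective.
\item If $\StrDual(\B,\A)\neq\emptyset$, then $\A$ and $\B$ are strongly
Morita equivalent.
\item If $\A$ has a non-zero positive functional, then so does $\A\rtimes H$.
\end{enumerate}
The implications
\textit{i.)}$\Rightarrow$\textit{ii.)}$\Rightarrow$\textit{iii.)}$\Rightarrow$\textit{iv.)}
hold over every ordered ring.
\end{theorem}
\begin{proof}
Assume \textit{i.)}. By Proposition~\ref{prop:dual} we must show that $\E$ is
strong if $\E\rtimes H$ is. A Gram matrix of the $\A$-valued inner product is
positive in $M_n(\A\rtimes H)=M_n(\A)\rtimes H$. By Lemma~\ref{lem:extend} it
is positive in $M_n(\A)$. The same applies to $\B$. This proves \textit{ii.)},
which clearly implies \textit{iii.)}.

Assume \textit{iii.)}, and suppose that $\PP=\A\rtimes H$ has no non-zero
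positive functional. A positive functional on $M_n(\PP)$ vanishes on the
diagonal corners, and hence everywhere by the Cauchy-Schwarz inequality. Take
$s=-1$. By \eqref{eq:w}, the algebras $M_n(\B_s\rtimes H)$ have no non-zero
positive functionals either. Consequently $\E_s\rtimes H$ is strong, and
\textit{iii.)} yields a strong equivalence $(\B_s,\A)$-bimodule $\F$. A
positive functional $\omega$ on $\A$ satisfies
\begin{equation}\label{eq:sign}
 0\le\omega(\SP{wx,wx})=-\omega(\SP{x,x})\le0\qquad(x\in\F).
\end{equation}
Polarization and fullness give $\omega=0$. This proves \textit{iv.)}. Finally,
\textit{iv.)} implies \textit{i.)} by Proposition~\ref{prop:necessary}.
\end{proof}

\begin{corollary}
If $H$ has a Haar functional, then the image of
$\StrPicH(\B,\A)\longrightarrow\StrPic(\B\rtimes H,\A\rtimes H)$ consists
exactly of the classes of bimodules which admit a dual coaction.
\end{corollary}

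\begin{remark}
Some restriction on $\R$ is needed for the full equivalence. The proof of
\textit{ii.)} uses only $h(1)>0$, and so it applies to the functions on a
finite group with values in $\mathbb{Z}[\I]$, where $h$ cannot be normalized
unless the group is trivial. We do not know whether \textit{ii.)} implies the
existence of a non-zero positive invariant functional over every ordered ring.
\end{remark}

\subsection{Unital algebras with faithful representations}

The algebra in Proposition~\ref{prop:necessary} need not be unital, and in the
last proof $\E_s\rtimes H$ was strong for lack of positive functionals. We now
show that over $\C=\mathbb{C}$ neither feature is responsible for the failure
of duality.

Let $\HH$ be an infinite-dimensional Hilbert space of Hilbert dimension at
least $\dim H$, and let $\D$ be the algebra of its bounded operators. A
unitary $W:\HH\mathbin{\overline{\otimes}}\HH\to\HH$ gives a linear map
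$\ell:\HH\to\D$, $\ell(\eta)=W(\eta\otimes\cdot)$, with
\[
 \ell(\eta)^*\ell(\eta')=\SP{\eta,\eta'}1.
\]
The unital algebra $\A_0=\Hom(H,\D)$ has a state, since it maps onto $\D$.

Call a simple subcoalgebra \textbf{unitary} if it is $\tau$-stable and its
dual is a $C^*$-algebra. The basis dual to a system of matrix units then
satisfies $S(u_{jl})=u_{lj}^*$, so it forms a unitary matrix $u\in M_n(H)$.
Choose one such $u$ for each unitary simple subcoalgebra. The maps
$\Lambda_u(F)=(F(u_{jl}))_{j,l}$ combine to a surjective $^*$-homomorphism
\[
 \Lambda:\A_0\longrightarrow\prod\nolimits_uM_{n(u)}(\D).
\]

\begin{lemma}\label{lem:Lambda}
Every unital $^*$-representation $\sigma$ of $\A_0$ on a pre-Hilbert space
factors through $\Lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rad} it factors through $\prod_K K'\otimes\D$, where $K$
runs through all simple subcoalgebras and $K'$ is the dual matrix algebra. If
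$\tau(K)\ne K$ and $q$ is the unit of $K'$, then $x=q-q^*$ satisfies
$x^*x=-(q+q^*)$. If $\tau(K)=K$ but $K$ is not unitary, the involution of $K'$
is the adjoint for an indefinite Hermitian form. Choose a basis in which the
form is diagonal with entries $\pm1$, and for each index $j$ an index $j'$ of
the opposite sign. The matrix units satisfy $e_{j'j}^*e_{j'j}=-e_{jj}$. For
orthonormal $\eta_j\in\HH$, the element $x=\sum_je_{j'j}\otimes\ell(\eta_j)$
therefore satisfies $x^*x=-1$ in $K'\otimes\D$.

Let $p=p^*p$ be the unit of the product over all non-unitary $K$. Combining
the above elements gives $x^*x=-p$, and hence $\sigma(p)=0$.
\end{proof}

\begin{proposition}\label{prop:unital}
If $\A_0\rtimes H$ has a state, then $H$ has a Haar functional.
\end{proposition}
\begin{proof}
Let $(\sigma,\pi)$ be the GNS pair and let $\xi\ne0$ be a vector. In this
proof the letters $a,b,c,d$ denote elements of $H$.

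\emph{Step 1: a faithful state.} Choose an injective linear map
$\iota:H\to\HH$, and put $G=\ell\circ\iota\in\A_0$ and $\zeta=\sigma(G)\xi$.
We claim that $\pi(a)\zeta=0$ implies $a=0$. Write
$\Delta(a)=\sum_{k=1}^md_k\otimes a_k$ with linearly independent $d_k$. By
\eqref{eq:pair},
\begin{equation}\label{eq:step1}
 \sum\nolimits_k\sigma(d_k\acts G)\pi(a_k)\xi=0.
\end{equation}
For one of the matrices $u$, of size $n$, consider the $n\times nm$ matrix
\[
 Y=\bigl(\Lambda_u(d_1\acts G),\dots,\Lambda_u(d_m\acts G)\bigr)
\]
over $\D$. Then $Y^*Y$ is the scalar Gram matrix of the vectors
$(\iota(u_{jl}d_k))_{j=1}^n\in\HH^n$, indexed by $(k,l)$. These vectors are
linearly independent, because $\iota$ is injective, $u$ is invertible and the
$d_k$ are independent. So $Y$ has a left inverse. Since $\Lambda$ is
surjective, there are $F_1,\dots,F_m\in\A_0$ with
$\Lambda(F_j*(d_k\acts G))=\delta_{jk}1$. Apply $\sigma(F_j)$ to
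\eqref{eq:step1}. By Lemma~\ref{lem:Lambda} we get $\pi(a_j)\xi=0$ for all
$j$, that is, $a\sw1\otimes\pi(a\sw2)\xi=0$. Hence
\[
 a\otimes\xi=a\sw1\otimes\pi(Sa\sw2)\pi(a\sw3)\xi=0,
\]
which proves the claim. After rescaling $\xi$, the functional
$\omega(a)=\SP{\zeta,\pi(a)\zeta}$ is a faithful state of $H$.

\emph{Step 2: its convolution powers are pointwise bounded.} The convolution
powers $\omega_n$ of $\omega$, $n\ge1$, are states. Their GNS constructions
give linear maps $\iota_n$ from $H$ into mutually orthogonal closed subspaces
$\HH_n\subseteq\HH$ with $\SP{\iota_n(a),\iota_n(b)}=\omega_n(a^*b)$. For
$G_n=\ell\circ\iota_n$ we compute
\[
 \bigl(G_n^**(a\acts G_n)\bigr)(b)=\omega_n(S(b\sw1)b\sw2a)1
 =\epsilon(b)\omega_n(a)1.
\]
Together with \eqref{eq:pair} this gives
\begin{equation}\label{eq:powers}
 \SP{\sigma(G_n)\zeta,\pi(a)\sigma(G_n)\zeta}
 =\omega_n(a\sw1)\omega(a\sw2)=\omega_{n+1}(a).
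\end{equation}
Let $(t_n)$ be a square summable real sequence. Since each $u$ is unitary, we
have $\|\iota_n(u_{jl})\|\le1$. Hence $\sum_nt_n\iota_n$ converges pointwise
on the sum of the unitary simple subcoalgebras. Extend the limit linearly to
$H$ in any way and compose with $\ell$ to obtain $G_\infty\in\A_0$.

Let $P_n$ be the projection onto $\HH_n$, and define $q_n\in\A_0$ by
$q_n(b)=\epsilon(b)W(P_n\otimes1)W^*$. This is an $H$-invariant projection, so
$\sigma(q_n)$ commutes with $\pi(H)$. Moreover
$\Lambda(q_n*G_\infty)=t_n\Lambda(G_n)$. By Lemma~\ref{lem:Lambda} and
\eqref{eq:powers},
\[
 t_n^2\,\omega_{n+1}(a^*a)=\|\sigma(q_n)\pi(a)\sigma(G_\infty)\zeta\|^2
 \le\|\pi(a)\sigma(G_\infty)\zeta\|^2.
\]
The left hand side is thus bounded in $n$ for every square summable sequence
$(t_n)$. This forces $\sup_n\omega_n(a^*a)<\infty$. As
$|\omega_n(a)|^2\le\omega_n(a^*a)$, the assertion follows.

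\emph{Step 3: averaging.} We can now use Woronowicz's argument \cite{Wo}. By
Step~2 and Tychonoff's theorem, the means
$\frac1n(\omega_1+\dots+\omega_n)$ have a cluster point $h$ for pointwise
convergence. It is a state with $h*\omega=h=\omega*h$. For $a\in H$ put
$b=a\sw1h(a\sw2)$ and $y=\Delta(b)-b\otimes1$. Then
$b\sw1\omega(b\sw2)=b$, and so
\[
 (h\otimes\omega)(y^*y)=(h*\omega)(b^*b)-2h(b^*b)+h(b^*b)=0.
\]
By the Cauchy-Schwarz inequality, $(h\otimes\omega)((c\otimes d)y)=0$ for all
$c,d$. Since $\omega$ is faithful, $(h\otimes\id)((c\otimes1)y)=0$. Explicitly,
\[
 h(ca\sw1)\bigl(a\sw2h(a\sw3)-h(a\sw2)1\bigr)=0 .
\]
The tensors $ca\sw1\otimes a\sw2$ span $H\otimes H$. Therefore
$h(c)(d\sw1h(d\sw2)-h(d)1)=0$ for all $c,d$. Taking $c=1$ completes the proof.
\end{proof}

We now place $\A_0$ over the negative values of a central parameter in an
algebra with many representations.

\begin{theorem}\label{thm:counter}
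Let $H$ be a complex Hopf $^*$-algebra without a Haar functional. There are
unital $^*$-algebras $\A$, $\B$ with $^*$-actions of $H$ such that:
\begin{enumerate}
\item $\A$ and $\B$ have faithful $^*$-representations on pre-Hilbert spaces.
If $H$ has one, then so do $\A\rtimes H$ and $\B\rtimes H$.
\item $\StrDual(\B,\A)\ne\emptyset$.
\item $\A$ and $\B$ are not strongly Morita equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\A_0$ has a state, whereas $\A_0\rtimes H$ has none by
Proposition~\ref{prop:unital}. Write $\A_0=\T/\J$, where $\T$ is the free
algebra of Appendix~\ref{sec:free} on the set of Hermitian elements of $\A_0$,
and $\J$ is an $H$-invariant $^*$-ideal.

On the interval $(0,1)$ consider the coordinate $s$ and the functions
$r=\sqrt{s}$ and $c=\sqrt{1-s^2}$. The functions $1,c,r,rc$ are linearly
independent over $\mathbb{C}(s)$. Put $Z=\mathbb{C}[s,s^{-1},c]$ and
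$\tilde Z=Z\oplus rZ$, with complex conjugation and the trivial action. The
algebra $Z$ has a $^*$-character $\chi$ with $\chi(s)=-1$ and $\chi(c)=0$.
Define
\[
 \A=(\T\otimes Z)\oplus(\J\otimes rZ)\subseteq\T\otimes\tilde Z,
 \qquad \B=\B_s.
\]

Conjugation by $\operatorname{diag}(1,r)$ embeds $\B$ equivariantly into
$M_2(\T\otimes\tilde Z)$ with its usual involution. Part \textit{i.)} follows
from Lemma~\ref{lem:free} by evaluating at the points of $(0,1)$.

For \textit{ii.)} we first show that $s$ is positive in $\PP=\A\rtimes H$. Let
$\xi$ be the GNS vector of a state $\varphi$ of $\PP$. Since $s^2+c^2=1$, the
central element $s$ extends to a self-adjoint contraction on the completed GNS
space. Put $Y=f(s)$ with $f(t)=\max(0,-t)$, and
$\varphi_-(p)=\SP{Y\xi,p\xi}$. Approximating $f$ uniformly on $[-1,1]$ by real
polynomials gives
\[
 \varphi_-(p^*p')=\SP{Yp\xi,p'\xi}\qquad(p,p'\in\PP).
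\]
In particular $\varphi_-$ is positive. For $y\in\J$ we have
$y\otimes r\in\A$, and so every real polynomial $q$ satisfies
\[
 \SP{y\xi,s\,q(s)^2y\xi}=\|(y\otimes r)q(s)\xi\|^2\ge0.
\]
Letting $q$ tend to $f$ yields $-\SP{y\xi,Y^3y\xi}\ge0$, and hence $Yy\xi=0$.
Thus $\varphi_-$ vanishes on $H\J=\J\otimes H$. Its restriction to
$\T\rtimes H$ descends to a positive functional on $\A_0\rtimes H$ and must be
zero. Consequently
$\varphi(s)\ge-\SP{\xi,Y\xi}=-\varphi_-(1)=0$.

The bimodule $\E_s\rtimes H$ is $\PP^2$ with the inner products \eqref{eq:Es}.
The $\PP$-valued one is completely positive because $s$ is positive. The other
one has the form $b_xb_y^\dagger$, where $b_x$ is the matrix with columns $x$
and $0$, so it is completely positive as well. This proves \textit{ii.)}.

For \textit{iii.)}, note that $\T$ has trivial center and $1\notin\J$. Hence
the centers of $\A$ and $\B$ are both equal to $Z$. A strong equivalence
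$(\B,\A)$-bimodule $\F$ would induce a $^*$-automorphism $\theta$ of $Z$ with
$zx=x\theta(z)$ for $x\in\F$, see \cite[Sect.~5.2]{JW}. Put
$\chi'=\chi\circ\theta^{-1}$. There is a unital $^*$-homomorphism $\A\to\A_0$
which sends $y\otimes z\in\T\otimes Z$ to $\chi'(z)(y+\J)$ and vanishes on
$\J\otimes rZ$. Composing it with a state of $\A_0$ gives a state $\omega$ of
$\A$ with $\omega(a\theta(s))=-\omega(a)$. By \eqref{eq:w} we have
$\SP{wx,wx}=\SP{x,x}\theta(s)$. So \eqref{eq:sign} holds and $\omega=0$, a
contradiction.
\end{proof}

The condition on $H$ in part \textit{i.)} is necessary, since $H$ is a
$^*$-subalgebra of both crossed products.

\section{The kernel of the crossed product morphism}
\label{sec:kernel}

We return to an arbitrary ordered ring. By Proposition~\ref{prop:dual}, the
morphisms \eqref{eq:cross} forget a coaction. Their fibers can therefore be
described in analogy with Theorem~\ref{thm:forget}.

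\subsection{The fibers}

Let $\widehat\U(H,\B)$ consist of the unitaries $u\in\M(\Q\otimes H)$ which
commute with $\delta(\Q)$ and satisfy
\begin{equation}\label{eq:cocycle}
 (\id\otimes\Delta)(u)=(u\otimes1)(\delta\otimes\id)(u).
\end{equation}
Here the homomorphisms are extended to multipliers by Lemma~\ref{lem:mult}.
For two such unitaries, $v\otimes1$ commutes with $(\delta\otimes\id)(u)$, so
they form a group. The elements $(c\otimes1)\delta(c^*)$, with $c\in\M(\Q)$
unitary and central, form a central subgroup. Let $\widehat\U_0(H,\B)$ be the
quotient. It is a unitary analogue of the first Harrison cohomology group used
for commutative comodule algebras in \cite{CG}.

\begin{theorem}
The group $\widehat\U_0(H,\B)$ acts freely and transitively on every non-empty
fiber of $\starPicH(\B,\A)\longrightarrow\starPic(\Q,\PP)$. If $H$ has a Haar
functional, the same holds for the strong Picard groupoids.
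\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dual} and Theorem~\ref{thm:main}, the fiber over $\X$
consists of the dual coactions on $\X$ modulo automorphisms of $\X$. Let
$\rho,\rho'$ be dual coactions. By \eqref{eq:coact} and \eqref{eq:V}, the
bijection $u=V_{\rho'}V_\rho^{-1}$ is isometric. It is thus a unitary in
$\M(\Q\otimes H)$, and it is the only multiplier with $\rho'=u\rho$.

Conversely, for any unitary $u$ the map $\rho'=u\rho$ satisfies the last two
conditions in \eqref{eq:coact}. It satisfies the first exactly when $u$
commutes with $\delta(\Q)$. Furthermore,
\begin{align*}
 (\rho'\otimes\id)\rho'(z)
 &=(u\otimes1)\,(\delta\otimes\id)(u)\,(\rho\otimes\id)\rho(z),\\
 (\id\otimes\Delta)\rho'(z)
 &=(\id\otimes\Delta)(u)\,(\rho\otimes\id)\rho(z).
\end{align*}
The elements $(\rho\otimes\id)\rho(z)$ generate $\X\otimes H\otimes H$ as a
right module over $1\otimes H\otimes H$. So coassociativity is equivalent to
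\eqref{eq:cocycle}. The counit axiom follows from coassociativity because
$\rho'$ is injective. Finally, conjugating $\rho$ by a unitary central
multiplier $c$ gives $(c\otimes1)\delta(c^*)\rho$.
\end{proof}

\subsection{The unital case}

For unital $\A$ there is a more concrete description, which needs no Haar
functional. Let $\mathrm{N}(H,\A)$ be the set of invertible
$\nu\in\PP=\A\rtimes H$ such that $\nu$ commutes with $H$, $\nu\A=\A\nu$, and
$\nu^*\nu$ and $\nu\nu^*$ are positive elements of $\A$. We write
$\mathrm{GL}(\A^H)$ for the invertible $H$-invariant elements of $\A$, and
$\U(\Z(\PP))$ for the central unitaries of $\PP$.

\begin{theorem}\label{thm:kernel}
For unital $\A$, the set $\mathrm{N}(H,\A)$ is a group, and
$\nu\mapsto[\nu\A]$ gives an exact sequence
\[
 1\longrightarrow\U(\Z(\PP))\cdot\mathrm{GL}(\A^H)
 \longrightarrow\mathrm{N}(H,\A)\longrightarrow\StrPicH(\A)
 \longrightarrow\StrPic(\A\rtimes H).
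\]
\end{theorem}
\begin{proof}
At first we require only $\nu^*\nu\in\A$ in place of positivity. The inverse
of a coinvariant element is coinvariant, so $\nu^*\nu$ and
$\nu\nu^*=\nu(\nu^*\nu)\nu^{-1}$ are invertible in $\A$. It follows that these
$\nu$ form a group. The space $\nu\A\subseteq\PP$ is an $H$-covariant
$^*$-equivalence bimodule for the inner products $x^*y$ and $xy^*$ and the
action $g\sw1xS(g\sw2)$. Multiplication gives isomorphisms
$\nu\A\otimes_\A\mu\A\cong\nu\mu\A$ and $\nu\A\rtimes H\cong\PP$. The Gram
matrices of $\nu\A$ are $(a_j^*\nu^*\nu a_l)$ and $(a_j\nu\nu^*a_l^*)$, so
this bimodule is strong exactly for $\nu\in\mathrm{N}(H,\A)$. Hence
$\mathrm{N}(H,\A)$ is a subgroup, and it maps into the kernel of the crossed
product morphism.

Conversely, let $\E$ be strong and let $T:\E\rtimes H\to\PP$ be an
isomorphism. Dividing both sides by the right action of $\ker\epsilon$ gives
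an $H$-equivariant isomorphism $\E\cong\A$ of left $\A$-modules. Let
$x_0\in\E$ correspond to $1$, and put $\nu=T(x_0)$. Since $x_0$ is invariant,
\eqref{eq:EH} shows that $\nu$ commutes with $H$ and that $p\mapsto px_0$ is a
bijection $\PP\to\E\rtimes H$. Thus $p\mapsto p\nu$ is bijective and $\nu$ is
invertible. Every endomorphism of the free left module $\E=\A x_0$ is a right
multiplication, since $\E$ is an equivalence bimodule. So $\A x_0=x_0\A$, and
$T$ restricts to an isomorphism $\E\cong\nu\A=\A\nu$. In particular
$\nu\in\mathrm{N}(H,\A)$.

An isomorphism $\A\cong\nu\A$ sends $1$ to a unitary $v$ which commutes with
$\A$ and $H$. Thus $v\in\U(\Z(\PP))$ and $v^{-1}\nu\in\mathrm{GL}(\A^H)$.
Conversely, if $\nu=va$ with such $v$ and $a$, then $\nu\A=v\A\cong\A$.
\end{proof}

\subsection{Examples: Lie algebras and groups}

\begin{corollary}
Let $H$ be the complexified enveloping algebra of a Lie algebra which is free
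over $\R$. Let $\A$ be unital, and assume that $a^*a=0$ implies $a=0$, as is
the case for a Hermitian star product. Then
$\StrPicH(\B,\A)\longrightarrow\StrPic(\B\rtimes H,\A\rtimes H)$ is injective
for all $\B$.
\end{corollary}
\begin{proof}
It suffices to treat $\B=\A$. For the Poincar\'e-Birkhoff-Witt filtration, the
associated graded algebra of $\PP$ is a polynomial algebra over $\A$ in
central anti-Hermitian variables. Let $a$ be the leading coefficient of the
symbol of $\nu\in\mathrm{N}(H,\A)$ in a monomial order. Then the symbol of
$\nu^*\nu$ has leading coefficient $\pm a^*a\ne0$ and twice the degree. As
$\nu^*\nu\in\A$, we get $\nu\in\A$, and hence $\nu\in\mathrm{GL}(\A^H)$.
\end{proof}

\begin{corollary}
Let $H=\C[G]$ for a group $G$. The crossed product morphism is injective on
$\StrPicH(\A)$ for all unital $\A$ if and only if every conjugacy class of $G$
other than $\{1\}$ is infinite.
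\end{corollary}
\begin{proof}
The support of an element $\sum_ga_gg$ commuting with $G$ is finite and
invariant under conjugation. Under the stated condition it is contained in
$\{1\}$, so $\mathrm{N}(H,\A)=\mathrm{GL}(\A^H)$.

Conversely, let $X\ne\{1\}$ be a finite conjugacy class, and let
$p_x\in\C^X$ be the characteristic functions of its points. Put
$\A=\C^X\otimes\C[t_g\mid g\in G]$, where $G$ acts on $X$ by conjugation and
on the Hermitian variables $t_g$ by left translation. The element
$\nu=\sum_{x\in X}p_xx$ is unitary and commutes with $G$ and with each $p_x$.
Moreover $\nu p_xt_g\nu^{-1}=p_xt_{xg}$. Thus $\nu\in\mathrm{N}(H,\A)$ does
not commute with the commutative algebra $\A$, whereas every element of
$\U(\Z(\PP))\cdot\mathrm{GL}(\A^H)$ does. By Theorem~\ref{thm:kernel} the
kernel is non-trivial.
\end{proof}

\appendix

\section{Free $^*$-algebras with $^*$-action}
\label{sec:free}

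Let $\C=\mathbb{C}$, and let $V$ be the free left $H$-module on generators
$t_x$, $x\in X$, with the involution $(g\acts t_x)^*=\tau g\acts t_x$. Its
tensor algebra $\T$ is a unital $^*$-algebra with $^*$-action. Any assignment
of Hermitian elements to the $t_x$, in a unital $^*$-algebra with
$^*$-action, extends to an equivariant $^*$-homomorphism on $\T$. If $X$ has
at least two elements, the free algebra $\T$ has center $\mathbb{C}$.

\begin{lemma}\label{lem:free}
The algebra $\T$ has a faithful $^*$-representation on a pre-Hilbert space. If
$H$ has one, then so does $\T\rtimes H$.
\end{lemma}
\begin{proof}
Since $V$ has a basis of Hermitian elements, the first assertion follows from
the second for $H=\mathbb{C}$. By the universal property, applied to the
adjoint action, a $^*$-representation of $H$ together with arbitrary Hermitian
operators $T_x$ defines a $^*$-representation of $\T\rtimes H$.

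Let $0\ne z\in\T\rtimes H$, and write it as a sum of products
$g_0t_{x_1}g_1\cdots t_{x_n}g_n$. Fix a word $x_1\cdots x_n$ whose coefficient
$\sum g_0\otimes\dots\otimes g_n\in H^{\otimes(n+1)}$ in this expression is
non-zero. Let $H$ act faithfully on $\K$ and diagonally on $\K^{n+1}$, with
the copies numbered from $0$ to $n$. In the chosen expression substitute
\[
 T_x=\sum_{j:\,x_j=x}\Theta_{\xi_j,\eta_j}\otimes e_{j-1,j}
\]
for $t_x$, where $\xi_j,\eta_j\in\K$. Only the fixed word contributes to the
$(0,n)$ entry. The matrix coefficient of this entry between vectors $\eta_0$
and $\xi_{n+1}$ is
\[
 \sum\ \prod_{j=0}^n\SP{\eta_j,g_j\xi_{j+1}}.
\]
It is non-zero for suitable vectors, because matrix coefficients separate the
points of $H$. Write $T_x=T_x'+\I T_x''$ with Hermitian $T_x',T_x''$. If we
substitute $T_x'+\mu T_x''$ instead, the same matrix coefficient becomes a
polynomial in $\mu$ which does not vanish at $\mu=\I$. It is therefore
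non-zero for some real $\mu$, which gives a $^*$-representation not
annihilating $z$. Now take the direct sum over all $z$.
\end{proof}

\end{document}
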